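\documentclass[11pt,letterpaper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,float,hyperref}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rk}{\operatorname{\mathbf{R}}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Sym}{\operatorname{Sym}}

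\title[Ranks of tensor products of monomials]{The rank of monomials is multiplicative if and only if at most one is unbalanced}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the partially symmetric rank of a tensor product of monomials equals the product of their Waring ranks exactly when at most one of the monomials has two different exponents. We also give an upper bound for every tensor product of monomials and prove that it is the exact rank for several families with arbitrarily many factors and variables. These include all monomials on $\PP^2\times\PP^1\times\cdots\times\PP^1$. The lower bounds come from running the substitution method inside a flattening defined by Ulrich bundles.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Let $M=x_0^{a_0}x_1^{a_1}\cdots x_n^{a_n}$ be a monomial of degree $D$ with $1\le a_0\le\cdots\le a_n$. Averaging over roots of unity gives
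\begin{equation}\label{eqn:identity}
M=\gamma\sum_{\zeta_1^{a_1+1}=\cdots=\zeta_n^{a_n+1}=1}\zeta_1\cdots\zeta_n\,(x_0+\zeta_1x_1+\cdots+\zeta_nx_n)^{D}
\end{equation}
for a nonzero constant $\gamma$ (see \cite{BBT13}). Carlini, Catalisano, and Geramita \cite{CCG12} proved that no shorter sum of powers exists. This paper concerns monomials in several groups of variables. We work over $\CC$.

The \emph{partially symmetric rank} $\rk(T)$ of $T\in\Sym^{D_1}V_1\otimes\cdots\otimes\Sym^{D_k}V_k$ is the least number of terms in an expression
\[
T=\sum_{s=1}^r\ell_{s,1}^{D_1}\otimes\cdots\otimes\ell_{s,k}^{D_k},\qquad \ell_{s,j}\in V_j.
\]
We call it the \emph{rank}. For $k=1$ it is the Waring rank. To the monomial $M$ we attach the numbers
\[
w(M)=\prod_{i=1}^{n}(a_i+1),\qquad c(M)=\prod_{i=0}^{n-1}(a_i+1),\qquad \theta(M)=\frac{a_n-a_0}{a_0+1},
\]
which satisfy $w(M)=c(M)(1+\theta(M))$. The first is the rank of $M$, and the second is its cactus rank by a theorem of Ranestad and Schreyer \cite{RS11}. We say that $M$ is \emph{balanced} if $a_0=\cdots=a_n$, and \emph{nearly balanced} if $a_0=\cdots=a_{n-1}$. Every monomial in two variables is nearly balanced.

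The tensor product of $k$ identities of the form \eqref{eqn:identity} shows that
\begin{equation}\label{eqn:submult}
\rk(M_1\otimes\cdots\otimes M_k)\le\rk(M_1)\cdots\rk(M_k).
\end{equation}
The problem of computing the left hand side, and of deciding when \eqref{eqn:submult} is an equality, goes back to Teitler's study of multihomogeneous ranks \cite{Tei14}.

Christandl, Jensen, and Zuiddam \cite{CJZ18} found that rank is not multiplicative. Their example is $x_0x_1^2\otimes x_0x_1^2$, whose rank is $8$ rather than $9$ (see \cite{CF18} for the lower bound). Ga{\l}\k{a}zka \cite{Gal23} bounded the ranks of monomials on $\PP^1\times\PP^1$ and computed them in special cases. Products of the monomials $x_0x_1^{D_j-1}$ were studied by Ballico, Bernardi, Christandl, and Gesmundo \cite{BBCG19}. For these, Canino, Casarotti, and Santarsiero \cite{CCS25} obtained the upper bound $2^{k-1}(D_1+\cdots+D_k-2k+2)$.

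In the other direction, Han \cite{Han26} showed that a Young flattening certifies the rank of a squarefree monomial. Flattening bounds multiply under tensor products \cite{CJZ18}, so his result implies equality in \eqref{eqn:submult} when all factors are squarefree. A flattening, however, only bounds the border rank, which is at most $\prod_jc(M_j)$ by \cite{LT10}. It therefore cannot prove equality once a factor is unbalanced.

We settle the multiplicativity problem for all monomials.

\begin{thmintro}\label{thm:A}
Let $M_1,\dots,M_k$ be monomials. Then
\[
\rk(M_1\otimes\cdots\otimes M_k)=\rk(M_1)\cdots\rk(M_k)
\]
if and only if at most one of $M_1,\dots,M_k$ is not balanced.
\end{thmintro}

This follows from a more precise statement, in which the numbers $\theta(M_j)$ add.

\begin{thmintro}\label{thm:B}
For all monomials $M_1,\dots,M_k$, it holds that
\begin{equation}\label{eqn:formula}
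\rk(M_1\otimes\cdots\otimes M_k)\le c(M_1)\cdots c(M_k)\Bigl(1+\sum_{j=1}^k\theta(M_j)\Bigr).
\end{equation}
Equality holds in each of the following cases.
\begin{enumerate}
\item $M_1$ is arbitrary, and $M_2,\dots,M_k$ are balanced.
\item The largest exponent of $M_1$ is at least the sum of its other exponents, and $M_2,\dots,M_k$ are nearly balanced.
\item $M_1,\dots,M_k$ are nearly balanced.
\item $M_1$ has three variables, and $M_2,\dots,M_k$ are nearly balanced.
\end{enumerate}
\end{thmintro}

Cases (3) and (4) give the rank of every monomial on $\PP^2\times\PP^1\times\cdots\times\PP^1$. We do not determine the rank of every tensor product of monomials: outside the four cases, equality in \eqref{eqn:formula} remains open (Question~\ref{question:general}). Table~\ref{table:examples} compares some values with the two elementary bounds.

\begin{table}[H]
\begin{tabular}{|c|c|c|c|}
\hline
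tensor & catalecticant bound & rank & bound \eqref{eqn:submult}\\
\hline
$x_0x_1^2\otimes x_0x_1^2$ & $4$ & $8$ & $9$\\
$x_0x_1^2x_2^2\otimes x_0x_1^2$ & $10$ & $24$ & $27$\\
$x_0x_1x_2^2\otimes x_0x_1x_2^2$ & $16$ & $32$ & $36$\\
$x_0x_1^2x_2^2\otimes x_0x_1x_2$ & $15$ & $36$ & $36$\\
$x_0x_1x_2x_3^2\otimes x_0x_1x_2x_3^2$ & $49$ & $128$ & $144$\\
\hline
\end{tabular}
\medskip
\caption{Some ranks given by Theorem~\ref{thm:B}. The first row was known.}
\label{table:examples}
\end{table}

\section{Pairings and lower bounds for ranks}\label{sec:pairings}

This section sets up a general lower bound. It combines vector bundle flattenings, due to Landsberg and Ottaviani \cite{LO13}, with the classical substitution method (see \cite{AFT11}). The bound adds up contributions along a path of degrees, as do the Hilbert function arguments in \cite{CCG12,HJKKS26}.

\subsection{Tensors as functionals}
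Let $x_{j,0},\dots,x_{j,n_j}$ be a basis of $V_j$, with dual basis $y_{j,0},\dots,y_{j,n_j}$. The polynomial ring $S=\CC[y_{j,i}]$ is $\ZZ^k$-graded, with $y_{j,i}$ in degree $\eps_j$, the $j$-th unit vector. A \emph{point} is a tuple $p=(\ell_1,\dots,\ell_k)$ of nonzero vectors $\ell_j\in V_j$.

Put $D=(D_1,\dots,D_k)$. We regard $T\in\bigotimes_j\Sym^{D_j}V_j$ as a linear functional on $S_D$, in such a way that $\bigotimes_j\ell_j^{D_j}$ is evaluation at $p$. Thus $\rk(T)$ is the least $r$ for which there are points $p_s$ and scalars $\lambda_s$ with
\begin{equation}\label{eqn:decomposition}
T(f)=\sum_{s=1}^r\lambda_sf(p_s)\qquad\text{for all }f\in S_D.
\end{equation}
Up to a nonzero scalar, a monomial $x^a$ is the functional that extracts the coefficient of $y^a$. We extend $T$ by zero to the other graded pieces of $S$.

\subsection{Pairings and steps}

\begin{definition}
A \emph{pairing} is a degree preserving $S$-bilinear map $\beta:\cU\times\cW\to S$, where $\cU$ and $\cW$ are graded $S$-modules. It has \emph{rank at most $\rho$} if, for every point $p$, the $\CC$-bilinear form $\beta_p(f,g)=\beta(f,g)(p)$ has rank at most $\rho$. Its \emph{apolar module} with respect to $T$ is
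\[
A=\cU/\{f\in\cU\mid T(\beta(f,g))=0\text{ for all }g\in\cW\}.
\]
Exchanging the roles of $\cU$ and $\cW$ gives a quotient $A^{\mathrm{op}}$ of $\cW$.
\end{definition}

Both quotients are graded $S$-modules, and $T\circ\beta$ induces a nondegenerate bilinear form on $A_e\times A^{\mathrm{op}}_{D-e}$.

\begin{definition}\label{def:step}
A \emph{step} of $A$ from degree $e$ to degree $e+\eps_j$ consists of a linear form $u\in S_{\eps_j}$ and a subspace $K\subseteq A_e$ such that
\[
S_{\eps_j}A_e=A_{e+\eps_j},\qquad uK=0,\qquad S_{\eps_j}K\subseteq uA_e.
\]
Its \emph{weight} is $\dim K$. A \emph{path} is a finite, possibly empty, sequence of steps, each starting in the degree where the previous one ends. The weight of a path is the sum of the weights of its steps.
\end{definition}

These notions are compatible with tensor products. Suppose that $T=T_1\otimes\cdots\otimes T_k$. For each $j$, let $\beta_j$ be a pairing over $\CC[y_{j,0},\dots,y_{j,n_j}]$ of rank at most $\rho_j$, with apolar module $A^{(j)}$ with respect to $T_j$. Then $\beta=\bigotimes_j\beta_j$ has rank at most $\prod_j\rho_j$. A tensor product of nondegenerate bilinear forms is nondegenerate, so
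\[
A=\bigotimes_jA^{(j)}\qquad\text{and}\qquad A^{\mathrm{op}}=\bigotimes_j(A^{(j)})^{\mathrm{op}}.
\]
If $(u,K)$ is a step of $A^{(j)}$ from $e_j$ to $e_j+1$, then $u$ and $K\otimes\bigotimes_{i\ne j}A^{(i)}_{e_i}$ form a step of $A$ from $e$ to $e+\eps_j$. Its weight is
\begin{equation}\label{eqn:weight}
\dim K\cdot\prod_{i\ne j}\dim A^{(i)}_{e_i}.
\end{equation}

\subsection{Substitution along a path}
Fix a decomposition \eqref{eqn:decomposition} and a pairing $\beta$ of rank at most $\rho$. For a subspace $N\subseteq\cU$, define
\[
\sigma(N)=\sum_{s=1}^r\rank\bigl(\beta_{p_s}|_{N\times\cW}\bigr)\le r\rho.
\]
Since $\beta_p(hf,g)=h(p)\beta_p(f,g)$ for $h\in S$, the submodule generated by $N$ satisfies
\begin{equation}\label{eqn:generated}
\sigma(SN)=\sigma(N).
\end{equation}

\begin{lemma}\label{lem:substitution}
Suppose that $A$ has a path of weight $\kappa$ ending in degree $e$. Then there is a subspace $N\subseteq\cU_e$ which maps onto $A_e$ and satisfies
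\[
\dim A_e\le\sigma(N)\le\sigma(\cU)-\kappa.
\]
In particular, $\rho\cdot\rk(T)\ge\kappa+\dim A_e$.
\end{lemma}

\begin{proof}
Let $N$ be a subspace of a graded piece of $\cU$. Denote by $N_s$ the image of $N$ under the map $f\mapsto\beta_{p_s}(f,-)$, and consider
\[
\iota:N\to\bigoplus_{s=1}^rN_s.
\]
The target has dimension $\sigma(N)$. By \eqref{eqn:decomposition}, every element of $\ker\iota$ maps to zero in $A$. This proves the first inequality for any $N$ that maps onto $A_e$.

We construct $N$ by induction on the number of steps. For the empty path, take $N=\cU_e$. Now suppose that $N\subseteq\cU_e$ maps onto $A_e$, and let $(u,K)$ be a step from $e$ to $e+\eps_j$. Choose $\widetilde K\subseteq N$ mapping isomorphically onto $K$. Then $\iota$ is injective on $\widetilde K$.

Fix a basis of each $N_s$. Among the resulting coordinate functions of $\iota$, we can choose $\dim K$ whose restrictions form a basis of $\widetilde K^*$. Let $N'\subseteq N$ be their common kernel. Then $N=N'\oplus\widetilde K$. Each chosen coordinate belongs to a single $N_s$ and vanishes on the image of $N'$ there. Hence
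\[
\sigma(N')\le\sigma(N)-\dim K.
\]

Let $X$ be the image of $N'$ in $A_e$, so that $A_e=X+K$. As $uK=0$, we have $uA_e=uX$. Therefore
\[
A_{e+\eps_j}=S_{\eps_j}X+S_{\eps_j}K\subseteq S_{\eps_j}X+uX=S_{\eps_j}X.
\]
Thus $S_{\eps_j}N'$ maps onto $A_{e+\eps_j}$. By \eqref{eqn:generated}, it satisfies $\sigma(S_{\eps_j}N')\le\sigma(N)-\dim K$. This completes the induction.
\end{proof}

\section{Ranks of tensor products of monomials}\label{sec:main}

Variables that do not occur in a monomial can be set to zero in any decomposition. A factor that is a power of a single variable changes neither side of \eqref{eqn:formula}. We may therefore assume that each monomial involves all of its variables, and at least two of them.

\begin{notation}
We write the exponents of $M_j$ as $d_{j,i}-1$, where
\[
2\le d_{j,0}\le\cdots\le d_{j,n_j},\qquad n_j\ge1.
\]
We abbreviate $c_j=c(M_j)$, $w_j=w(M_j)$, $\theta_j=\theta(M_j)$, and $T=M_1\otimes\cdots\otimes M_k$. The index $j$ is dropped when a single monomial is discussed. In that case $c=d_0\cdots d_{n-1}$, $w=d_1\cdots d_n$, and $\theta=(d_n-d_0)/d_0$.
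\end{notation}

\subsection{The upper bound}
Like \eqref{eqn:identity}, our decomposition is an average over a finite abelian group. The saving comes from using a group that mixes the factors.

\begin{proposition}\label{prop:upper}
Inequality \eqref{eqn:formula} holds for all monomials.
\end{proposition}

\begin{proof}
Let $a$ be the exponent vector of $T$, and let $\Gamma$ be the lattice of integer vectors $u=(u_{j,i})$ with $\sum_iu_{j,i}=0$ for every $j$. Call $u\in\Gamma$ \emph{admissible} if $u_{j,i}>-d_{j,i}$ for all $j,i$. The monomials in $S_D$ are the $y^{a+u}$ with $u$ admissible.

Suppose that $\Lambda\subseteq\Gamma$ has finite index and contains no nonzero admissible vector. Since $\CC^*$ is divisible, each character $\chi$ of $\Gamma/\Lambda$ has the form $u\mapsto p_\chi^u$ for a point $p_\chi$ with nonzero coordinates. By orthogonality of characters,
\[
\frac1{[\Gamma:\Lambda]}\sum_\chi p_\chi^{-a}f(p_\chi)
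\]
is the coefficient of $y^a$ in $f\in S_D$. Hence $\rk(T)\le[\Gamma:\Lambda]$.

Use the entries $u_{j,i}$ with $i\ge1$ as coordinates on $\Gamma$, and put $b_j=d_{j,0}$ and $q_j=d_{j,n_j}$. Let $\Lambda$ consist of the $u$ such that $d_{j,i}$ divides $u_{j,i}$ for $0<i<n_j$, and
\[
u_{j,n_j}=m_jb_j+m(q_j-b_j)\quad(1\le j\le k),\qquad m=m_1+\cdots+m_k,
\]
for some integers $m_1,\dots,m_k$. The matrix of the map $(m_j)_j\mapsto(u_{j,n_j})_j$ is a diagonal matrix plus a matrix of rank at most one. Its determinant is $b_1\cdots b_k(1+\sum_j\theta_j)$. Therefore
\[
[\Gamma:\Lambda]=c_1\cdots c_k\Bigl(1+\sum_j\theta_j\Bigr).
\]

Let $u\in\Lambda$ be admissible. For $0<i<n_j$, divisibility forces $u_{j,i}\ge0$. It follows that
\[
-q_j<u_{j,n_j}\le-u_{j,0}<b_j.
\]
If $m<0$, then some $m_j\le-1$, and so $u_{j,n_j}\le-q_j$. If $m\ge0$ and the $m_j$ are not all zero, then some $m_j\ge1$, and so $u_{j,n_j}\ge b_j$. Both are impossible, so $u_{j,n_j}=0$ for all $j$. For each $j$, the entries $u_{j,i}$ with $0<i<n_j$ are nonnegative multiples of $d_{j,i}\ge b_j$ whose sum is less than $b_j$. They all vanish, and $u=0$.
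\end{proof}

\subsection{Pairings for a single monomial}
In this subsection, $k=1$ and $S=\CC[y_0,\dots,y_n]$.

\begin{example}\label{ex:ordinary}
Multiplication $S\times S\to S$ is a pairing of rank one, with apolar module $A=S/(y_0^{d_0},\dots,y_n^{d_n})$. For $0\le t<D$, the form $y_0$ and the subspace $(y_0^{d_0-1}A)_t$ give a step from $t$ to $t+1$. The ideal $y_0^{d_0-1}A$ has dimension $w$ and contains the line $A_D$. So these steps form a path of weight $w-1$, and Lemma~\ref{lem:substitution} recovers the bound $\rk(M)\ge w$ of \cite{CCG12}.
\end{example}

The graded pieces in Example~\ref{ex:ordinary} can have dimension smaller than $c$ in every degree, which causes a loss in \eqref{eqn:weight}. We avoid this by using vector bundles.

Let $Z\subset\PP^n$ be the complete intersection defined by $y_0^{d_0},\dots,y_{n-1}^{d_{n-1}}$. It has length $c$ and lies in the chart $y_n\ne0$. With $z_i=y_i/y_n$, its coordinate ring is
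\[
\cO_Z=\CC[z_0,\dots,z_{n-1}]/(z_0^{d_0},\dots,z_{n-1}^{d_{n-1}}).
\]
We trivialize $\cO(1)|_Z$ by $y_n$. Let $\tau:\cO_Z\to\CC$ extract the coefficient of $\prod_{i<n}z_i^{d_i-1}$. Then $T(f)=\tau(f|_Z)$ for $f\in S_D$, and the form $(f,g)\mapsto\tau(fg)$ on $\cO_Z$ is nondegenerate.

A vector bundle $E$ of rank $\rho$ on $\PP^n$ gives a pairing between
\[
\cU=\bigoplus_{t\in\ZZ}H^0(E(t))\qquad\text{and}\qquad\cW=\bigoplus_{t\in\ZZ}H^0(E^\vee(t)).
\]
It has rank at most $\rho$, because $\beta_p$ factors through the fibers at $p$. Put $P=H^0(E|_Z)$, a free $\cO_Z$-module of rank $\rho$.

We say that a bundle $F$ \emph{separates} $Z$ if $H^0(F)\to H^0(F|_Z)$ is surjective. Multiplication by $y_n$ shows that $F(1)$ then separates $Z$ as well. By the Koszul resolution of $\cO_Z$, a sufficient condition for separation is
\begin{equation}\label{eqn:koszul}
H^{|I|}\Bigl(F\Bigl(-\sum_{i\in I}d_i\Bigr)\Bigr)=0\qquad\text{for all nonempty }I\subseteq\{0,\dots,n-1\}.
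\end{equation}

\begin{definition}
Let $L\ge0$. The bundle $E$ has a \emph{plateau of length $L$} for $M$ if both $E$ and $E^\vee(D-L)$ separate $Z$.
\end{definition}

\begin{lemma}\label{lem:plateau}
Suppose that $E$ has rank $\rho$ and a plateau of length $L$. For $t\le L$, restriction to $Z$ identifies $A_t$ with the image of $\cU_t$ in $P$. Moreover, $\dim A_t=\rho c$ for $0\le t\le L$, and $A$ has a path from $0$ to $L$ of weight $\rho cL/d_0$.
\end{lemma}

\begin{proof}
The form $T\circ\beta$ on $\cU_t\times\cW_{D-t}$ is the pullback of the nondegenerate form on $P\times H^0(E^\vee|_Z)$ induced by $\tau$. For $t\le L$, the space $\cW_{D-t}$ maps onto $H^0(E^\vee|_Z)$. This gives the first assertion.

In particular, $A_t=P$ for $0\le t\le L$. Between these degrees, $y_n$ acts as the identity and $y_i$ acts as $z_i$. The submodule $K=z_0^{d_0-1}P$ is killed by $z_0$ and is contained in $z_0P$. Hence $(y_0,K)$ is a step from $t$ to $t+1$ for $0\le t<L$. Its weight is $\rho c/d_0$.
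\end{proof}

The next lemma uses the Ulrich bundles on Veronese varieties constructed by Eisenbud and Schreyer \cite{ES03,ES09}.\footnote{For squarefree monomials, the existence of a flattening that certifies $c$ is the result of Han \cite{Han26}, proved there by a different argument.}

\begin{lemma}\label{lem:ulrich}
If $M$ is nearly balanced, then some bundle has a plateau of length $d_n-d_0$ for $M$.
\end{lemma}

\begin{proof}
Put $d=d_0=\cdots=d_{n-1}$. The quotient $\pi:(\PP^1)^n\to\PP^n$ by the symmetric group is finite and flat, and $\pi^*\cO(1)=\cO(1,\dots,1)$. Hence
\[
E=\pi_*\cO(d-1,2d-1,\dots,nd-1)
\]
is a vector bundle. For $1\le i\le n$, the twist $E(-id)$ is the pushforward of a line bundle of degree $-1$ on the $i$-th factor. By the K\"unneth formula, all of its cohomology vanishes. So $E$ satisfies \eqref{eqn:koszul}.

For $L=d_n-d$, we have $D-L=(n+1)(d-1)$. Then $E^\vee(D-L-id)$ is Serre dual to $E(-(n+1-i)d)$, so its cohomology also vanishes for $1\le i\le n$. Thus $E^\vee(D-L)$ satisfies \eqref{eqn:koszul} too.
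\end{proof}

In three variables the plateau is shorter, and we also need the steps that lead up to it. The bundle below is the one underlying the Young flattening proposed by Oeding \cite{Oed16}.

\begin{lemma}\label{lem:ternary}
Let $n=2$ and $L=d_2-d_1$. There is a bundle $E$ of rank $\rho=d_0$ with a plateau of length $L$ and the following properties.
\begin{enumerate}
\item The module $\cU$ is generated in degree $1-d_1$.
\item There is an $S$-linear isomorphism $A^{\mathrm{op}}\cong A$ carrying $A^{\mathrm{op}}_{D-L+t}$ to $A_t$.
\item The module $A$ has a path from $1-d_1$ to $0$ of weight $\rho d_1(d_1-d_0)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\cO^3/\cO(-1)$ be the quotient bundle on $\PP^2$, and put $G=\Sym^{d_0-1}Q$. The isomorphism $\bigwedge^2Q\cong\cO(1)$ induces a perfect form $G\otimes G\to\cO(d_0-1)$, which is symmetric or skew-symmetric. There is an exact sequence
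\[
0\to\cO(-1)^{\binom{d_0}{2}}\to\cO^{\binom{d_0+1}{2}}\to G\to0.
\]
It shows that $\bigoplus_tH^0(G(t))$ is generated in degree zero, and that
\begin{equation}\label{eqn:G1}
h^0(G(t))=\frac{d_0(t+1)(t+d_0+1)}2,\qquad H^1(G(t))=0\qquad(t\ge-1).
\end{equation}
The Serre dual of $G(t)$ is $G(-t-d_0-2)$. Hence
\begin{equation}\label{eqn:G2}
H^2(G(-d_0-1))=0,\qquad\text{and}\qquad H^1(G(t))=0\quad(t\le-d_0-1).
\end{equation}

Set $E=G(d_1-1)$, so that (1) holds. By \eqref{eqn:G1} and \eqref{eqn:G2}, the groups $H^1(E(-d_0))$, $H^1(E(-d_1))$, and $H^2(E(-d_0-d_1))$ vanish. Thus $E$ separates $Z$. Since $D-L=d_0+2d_1-3$, the form on $G$ gives an isomorphism $E^\vee(D-L)\cong E$. So $E$ has a plateau of length $L$. As the form is symmetric up to sign, we also get (2).

Let $t\le0$. By \eqref{eqn:G2}, we have $H^1(E(t-d_0-d_1))=0$. The Koszul resolution then shows that the kernel of $\cU_t\to P$ is $y_0^{d_0}\cU_{t-d_0}+y_1^{d_1}\cU_{t-d_1}$. The second summand is zero by (1). So Lemma~\ref{lem:plateau} gives
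\[
A_t=\cU_t/y_0^{d_0}\cU_{t-d_0}\qquad(t\le0).
\]
For $1-d_1\le t\le-1$, put $K_t=y_0^{d_0-1}A_{t-d_0+1}$. Then $(y_0,K_t)$ is a step from $t$ to $t+1$, where the first condition of Definition~\ref{def:step} follows from (1). Multiplication by $y_0$ is injective on $\cU$, so
\[
\dim K_t=\dim\cU_{t-d_0+1}-\dim\cU_{t-d_0}.
\]
These weights add up to $\dim\cU_{-d_0}=h^0(G(d_1-d_0-1))$. By \eqref{eqn:G1}, this equals $d_0d_1(d_1-d_0)/2$.
\end{proof}

\subsection{Proof of the lower bound}
We first give a bound in which one factor is arbitrary.

\begin{proposition}\label{prop:lower}
Suppose that, for each $j\ge2$, some bundle has a plateau of length $L_j$ for $M_j$. Let $h$ be the largest dimension of a graded piece of the algebra attached to $M_1$ in Example~\ref{ex:ordinary}. Then
\[
\rk(T)\ge c_2\cdots c_k\Bigl(w_1+h\sum_{j=2}^k\frac{L_j}{d_{j,0}}\Bigr).
\]
\end{proposition}

\begin{proof}
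Use the pairing of Example~\ref{ex:ordinary} for $M_1$, and the given bundles, of ranks $\rho_j$, for the other factors. The tensor product of these pairings has rank at most $\rho=\rho_2\cdots\rho_k$. Put $C=\rho c_2\cdots c_k$, and choose $t_0$ with $\dim A^{(1)}_{t_0}=h$.

We build a path starting in degree zero. First raise the first coordinate to $t_0$. Then, for $j=2,\dots,k$ in turn, raise the $j$-th coordinate to $L_j$. Finally, raise the first coordinate to $D_1$.

Along the whole path, the $j$-th tensor factor has dimension $\rho_jc_j$ for $j\ge2$. By \eqref{eqn:weight}, the steps in the first direction have total weight $C(w_1-1)$. By \eqref{eqn:weight} and Lemma~\ref{lem:plateau}, those in direction $j\ge2$ have total weight $ChL_j/d_{j,0}$. The last graded piece has dimension $C$. Now apply Lemma~\ref{lem:substitution} and divide by $\rho$.
\end{proof}

\begin{thmB}
It holds that $\rk(T)\le c_1\cdots c_k(1+\sum_j\theta_j)$, with equality in the four cases listed in Section~\ref{sec:introduction}.
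\end{thmB}

\begin{proof}
The inequality is Proposition~\ref{prop:upper}. In all four cases, $M_j$ is nearly balanced for $j\ge2$. For these $j$ we use the bundle of Lemma~\ref{lem:ulrich}, and denote its rank by $\rho_j$. Its plateau has length $L_j=d_{j,0}\theta_j$.

\emph{Case (1).} Here $\theta_j=0$ for $j\ge2$. Proposition~\ref{prop:lower} gives $\rk(T)\ge w_1c_2\cdots c_k$, and $w_1=c_1(1+\theta_1)$.

\emph{Case (2).} Let $a_0\le\cdots\le a_n$ be the exponents of $M_1$, and put $t_0=a_0+\cdots+a_{n-1}\le a_n$. Every divisor of $y_0^{a_0}\cdots y_{n-1}^{a_{n-1}}$ can be completed to degree $t_0$ by a power of $y_n$ with exponent at most $a_n$. Hence $h\ge c_1$, and Proposition~\ref{prop:lower} gives the claim.

\emph{Case (3).} Use Lemma~\ref{lem:ulrich} for $M_1$ as well, and put $\rho=\rho_1\cdots\rho_k$. Starting in degree zero, raise the $j$-th coordinate to $L_j$ for $j=1,\dots,k$. By \eqref{eqn:weight} and Lemma~\ref{lem:plateau}, this path has weight $\rho c_1\cdots c_k\sum_j\theta_j$. It ends in a graded piece of dimension $\rho c_1\cdots c_k$. Lemma~\ref{lem:substitution} gives the claim.

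\emph{Case (4).} We apply Lemma~\ref{lem:substitution} twice, once on each side of the pairing. Use Lemma~\ref{lem:ternary} for $M_1$, writing $d_i=d_{1,i}$ and $L_1=d_2-d_1$. Let $\beta:\cU\times\cW\to S$ be the tensor product of the $k$ pairings. Put
\[
\rho=\rho_1\cdots\rho_k,\qquad C=\rho c_2\cdots c_k,\qquad \mu=\frac{d_1(d_1-d_0)}2,\qquad e=(L_1,\dots,L_k).
\]
Fix a decomposition \eqref{eqn:decomposition} with $r=\rk(T)$.

Start in degree $(1-d_1,0,\dots,0)$. Raise the first coordinate to $0$ by Lemma~\ref{lem:ternary}(3), and then to $L_1$ by Lemma~\ref{lem:plateau}. After that, raise the $j$-th coordinate to $L_j$ for $j=2,\dots,k$. Lemma~\ref{lem:substitution} gives a subspace $N\subseteq\cU_e$ which maps onto $A_e$ and satisfies
\begin{equation}\label{eqn:left}
\sigma(N)\le r\rho-C\Bigl(\mu+d_1L_1+c_1\sum_{j\ge2}\theta_j\Bigr).
\end{equation}

Now consider the pairing $\beta':\cW\times SN\to S$ given by $\beta'(g,f)=\beta(f,g)$. Let $A'$ be its apolar module, and let $\sigma'$ be the corresponding function on subspaces of $\cW$. By \eqref{eqn:generated}, we have $\sigma'(\cW)=\sigma(N)$.

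By Lemma~\ref{lem:ternary}(1), the module $SN$ maps onto $A$ in degree $e+t\eps_1$ for every $t\ge0$. So an element of $\cW_{D-e-t\eps_1}$ is orthogonal to $SN$ under $T\circ\beta$ if and only if it is orthogonal to $\cU$. In other words, the surjection $A^{\mathrm{op}}\to A'$ is an isomorphism in these degrees. By Lemma~\ref{lem:ternary}(2),
\[
A'_{D-e-t\eps_1}\cong A^{(1)}_{-t}\otimes\bigotimes_{j\ge2}(A^{(j)})^{\mathrm{op}}_{D_j-L_j}\qquad(t\ge0),
\]
compatibly with multiplication by $S_{\eps_1}$. The $j$-th factor on the right is dual to $A^{(j)}_{L_j}$, so it has dimension $\rho_jc_j$.

Lemma~\ref{lem:ternary}(3) therefore gives a path of $A'$ of weight $C\mu$ ending in degree $D-e$, where $A'$ has dimension $Cc_1$. Applying Lemma~\ref{lem:substitution} to $\beta'$, we obtain
\begin{equation}\label{eqn:right}
\sigma(N)=\sigma'(\cW)\ge C(\mu+c_1).
\end{equation}
Note that $2\mu+d_1L_1=d_1(d_2-d_0)=c_1\theta_1$. Combining \eqref{eqn:left} and \eqref{eqn:right} gives
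\[
r\rho\ge Cc_1\Bigl(1+\sum_{j=1}^k\theta_j\Bigr),
\]
and the claim follows after dividing by $\rho$.
\end{proof}

\begin{thmA}
It holds that $\rk(M_1\otimes\cdots\otimes M_k)=\rk(M_1)\cdots\rk(M_k)$ if and only if at most one of the monomials is not balanced.
\end{thmA}

\begin{proof}
We have $\prod_j\rk(M_j)=\prod_jc_j(1+\theta_j)$, and $\theta_j=0$ exactly when $M_j$ is balanced. If two of the $\theta_j$ are positive, then
\[
1+\sum_j\theta_j<\prod_j(1+\theta_j),
\]
so \eqref{eqn:submult} is strict by Proposition~\ref{prop:upper}. Otherwise the two expressions are equal. After reordering the factors, case (1) of Theorem~\ref{thm:B} gives equality in \eqref{eqn:submult}.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{The remaining monomials}
We know of no monomials for which \eqref{eqn:formula} is strict.

\begin{question}\label{question:general}
Is \eqref{eqn:formula} an equality for all monomials $M_1,\dots,M_k$?
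\end{question}

The monomial of least degree that is not nearly balanced is $M=x_0x_1^2x_2^2$. Lemma~\ref{lem:ternary} gives it a plateau of length zero, so Propositions~\ref{prop:upper} and~\ref{prop:lower} yield
\[
54\le\rk(M\otimes M)\le72.
\]
The proof of case (4) does not extend to this tensor. The steps of Lemma~\ref{lem:ternary}(3) have their full weight only while every other factor is on its plateau, and one path cannot arrange this for both factors.

\subsection{Waring decompositions of the permanent}
Let $\operatorname{per}_n(X)$ be the permanent of an $n\times n$ matrix of variables. Applying the squarefree case of \eqref{eqn:identity} to the rows and to the columns gives a decomposition
\begin{equation}\label{eqn:permanent}
\operatorname{per}_n(X)=\sum_{s=1}^{r}\lambda_s\,(u_s^{\mathsf T}Xv_s)^n
\end{equation}
with $r=4^{n-1}$ (see \cite{LT10}). Substituting $X_{ij}=x_ix'_j$ in any identity of the form \eqref{eqn:permanent} gives a decomposition of $x_1\cdots x_n\otimes x'_1\cdots x'_n$. Hence $r\ge4^{n-1}$ by the squarefree case of Theorem~\ref{thm:A}. A shorter Waring decomposition of the permanent, if there is one, must use a linear form whose coefficient matrix has rank at least two.

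\end{document}
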